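# The Casselman–Jacquet functor via the diagonal bimodule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Gaitsgory and Yom Din proved that the derived Casselman–Jacquet functor equals $\mathrm{Av}^{N^-}_!\mathrm{Av}^N_*$ and, under a finiteness condition, also $\mathrm{Av}^{N^-}_*\mathrm{Av}^N_!$. We give a short algebraic proof. The first formula follows from Casselman's decomposition of the $\mathfrak n$-adic completion into generalized eigenspaces. The second follows by applying the same construction, for $G\times G$, to the bimodule $U(\mathfrak g)_\chi$. The proof treats all central characters and all parabolic subgroups alike.

## 1. The theorem

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic zero, with flag variety $X$. Fix a cocharacter $\gamma$ of $G$ and put $h=d\gamma(1)$. Write
$$\mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n$$
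according to the sign of the eigenvalues of $\operatorname{ad}h$, and let $N^-,L,N$ be the corresponding subgroups. Every pair of opposite parabolics arises in this way. Let $H\subset L$ be any closed subgroup.

Let $\mathcal C$ be one of the following unbounded derived DG categories. In each case we define a full subcategory $\mathcal F$ by a condition on the underlying non-equivariant object.

* $\mathcal C=\mathfrak g\text{-mod}_\chi^H$, for any central character $\chi$. An object lies in $\mathcal F$ if each cohomology module is a filtered colimit of $U(\mathfrak g)_\chi$-modules finitely generated over $U(\mathfrak n)$.
* $\mathcal C=\text{D-mod}_\lambda(X)^H$, for any $G$-equivariant twisting $\lambda$. An object lies in $\mathcal F$ if each cohomology module is a filtered colimit of D-modules that are ULA over $N\backslash X$. The meaning of ULA is recalled in §6.2.

Let $\mathcal C^N\subset\mathcal C$ be the full subcategory of objects that are also $N$-equivariant. Its inclusion has a right adjoint $\Gamma=\mathrm{Av}^N_*$ and a partially defined left adjoint $\mathrm{Av}^N_!$. Similarly, write $\Gamma^-=\mathrm{Av}^{N^-}_*$. We omit inclusion functors from the notation.

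Let $\Lambda$ be the right adjoint of the endofunctor $\Gamma$ of $\mathcal C$. Following [CGY], the *Casselman–Jacquet functor* is
$$J=\Gamma^-\Lambda:\mathcal C\longrightarrow\mathcal C^{N^-}.$$

**Theorem.**

1. *The functor $\Upsilon=\Gamma|_{\mathcal C^{N^-}}:\mathcal C^{N^-}\to\mathcal C^N$ is an equivalence with inverse $\mathrm{Av}^{N^-}_!$, and $J\simeq\mathrm{Av}^{N^-}_!\mathrm{Av}^N_*$.*
2. *There is a canonical natural transformation $\mathrm{Av}^{N^-}_*\mathrm{Av}^N_!\to J$, whose source is partially defined. On $\mathcal F$, the functor $\mathrm{Av}^N_!$ is defined and this transformation is an isomorphism.*
3. *The functor $J$ is t-exact on $\mathcal F$.*

**Corollary.** *Let $K=G^\theta$ for an involution $\theta$. Let $LN$ be a minimal $\theta$-split parabolic, with $\theta(LN)=LN^-$, and take $H=M_K=L\cap K$. On $\mathfrak g\text{-mod}^K_\chi$ and on $\text{D-mod}_\lambda(X)^K$, the functor $J$ is t-exact and*
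$$\mathrm{Av}^{N^-}_*\mathrm{Av}^N_!\simeq J\simeq\mathrm{Av}^{N^-}_!\mathrm{Av}^N_* .$$

### Previous results

These are the main results of Chen, Gaitsgory and Yom Din [CGY, Propositions 1.4.2, 1.4.3, 2.1.4 and Theorems 2.4.2, 2.4.3, 4.1.4, 4.1.5, 4.2.2]. They treat two cases: a Borel subgroup with $H=1$, and a minimal $\theta$-split parabolic with $H=M_K$. Their subcategories $\mathrm{Ind}^\wedge(\cdots)$ are contained in $\mathcal F$, and they state exactness for $K$-equivariant objects. The invertibility of intertwining functors such as $\Upsilon$ goes back to Beilinson and Bernstein [BB2].

I know of two earlier proofs of the formula in (2).

* Chen and Yom Din [CY] treat $K$-equivariant objects by nearby cycles along a degeneration of $K\backslash G$. They rely on the geometric Jacquet functor of Emerton, Nadler and Vilonen [ENV].
* The general case in [CGY] is first proved on $X$. That proof uses Braden's theorem, the pseudo-identity functor of $N\backslash X$, a theorem relating this functor to ULA objects, and transversality of orbits. The result is then carried to $\mathfrak g$-modules by localization, with translation functors for singular $\chi$.

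The sequel [GY] builds on the second approach.

### What is new

The proof below uses none of those tools for $\mathfrak g$-modules. Its inputs are Koszul complexes, the classical structure of the centre $Z(\mathfrak g)$, and the formalism of derived categories and group actions on them. Localization is needed only to restate the result for D-modules. No result of [CGY] is assumed, including the invertibility of $\Upsilon$. The theorem is also extended to arbitrary parabolics and arbitrary $H\subset L$.

The new step is §4. There we construct a functor $T$, given by tensoring with a Jacquet module of the diagonal bimodule. It satisfies $\Gamma^-T\simeq J$ on all of $\mathcal C$, and $T=\mathrm{Av}^N_!$ on $\mathcal F$.

Several ideas are borrowed. The eigenspace decomposition of the completion and the Artin–Rees argument are Casselman's [Ca]; see also [Gi, §5]. Completion as the right adjoint of local cohomology comes from [GM], and in this setting from [CGY]. The strategy of expressing $\mathrm{Av}_!^N$ through $\mathrm{Av}_*^N$ is also from [CGY], and $T$ takes the place of their shifted $\text{Ps-Id}\circ\mathrm{Av}^N_*$. We bypass their general theorem on pseudo-identity functors. We construct the transformation in (2) directly and do not compare it with theirs.

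## 2. Preliminaries

Until §6 we take $H=1$ and $\mathcal C=D(A)$, where $A=U(\mathfrak g)_\chi$. Tensor products and Hom complexes are derived. A subcategory is *generated* by an object if it is obtained from that object by shifts and colimits.

### 2.1. Torsion and null complexes

Let $\mathfrak a$ be a finite-dimensional nilpotent Lie algebra mapping to an algebra $R$, with locally nilpotent adjoint action on $R$. We call $M\in D(R)$:

* *$\mathfrak a$-torsion* if $\mathfrak a$ acts locally nilpotently on its cohomology;
* *$\mathfrak a$-null* if the Chevalley–Eilenberg complex $C^*(\mathfrak a,M)$ is exact.

The complexes $C^*(\mathfrak a,M)$ and $C_*(\mathfrak a,M)=k\otimes_{U(\mathfrak a)}M$ agree up to a shift, so either one detects null objects. An *$\mathfrak a$-equivalence* is a map with null cone. The next lemma is standard.

**Lemma 1.** *The torsion subcategory is generated by $R\otimes_{U(\mathfrak a)}k$, and its right orthogonal consists of the null objects. Its inclusion has a colimit-preserving right adjoint $\Gamma_{\mathfrak a}$, and $\Gamma_{\mathfrak a}M\to M$ is the unique $\mathfrak a$-equivalence from a torsion object to $M$.*

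*Proof.* The proposed generator is the Koszul complex $R\otimes\bigwedge\mathfrak a$. It is compact and corepresents $C^*(\mathfrak a,-)$. It is torsion because, by Cartan's formula, the left action of $\mathfrak a$ on it is homotopic to the adjoint action. So the subcategory it generates consists of torsion objects and has a colimit-preserving right adjoint, whose counit has null cone.

It remains to show that a complex $M$ that is both torsion and null is zero. Write $\mathfrak a=\mathfrak a'\oplus kx$ with $\mathfrak a'$ an ideal. On $\mathrm H^*(\mathfrak a',M)$, the element $x$ is invertible because $M$ is null, and locally nilpotent because $M$ is torsion. Hence $M$ is $\mathfrak a'$-null, and we conclude by induction on $\dim\mathfrak a$. ∎

Both conditions depend only on the action of $\mathfrak a$, so $\Gamma_{\mathfrak a}$ commutes with restriction of scalars. For $R=A$, the $\mathfrak n$-torsion subcategory is the usual description of $\mathcal C^N$. Thus $\Gamma=\Gamma_{\mathfrak n}$ and $\Gamma^-=\Gamma_{\mathfrak n^-}$.

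### 2.2. Two classical facts

Put $U=U(\mathfrak n)$ and $U^-=U(\mathfrak n^-)$. The operator $\operatorname{ad}h$ defines gradings $A=\bigoplus_d A_d$ and $U=\bigoplus_{d\ge0}U_d$.

**(A1)** *$A$ is free over $U$ and over $U^-$, on either side.*

We recall the argument (compare [BL]). Choose a triangular decomposition $\mathfrak g=\mathfrak u\oplus\mathfrak t\oplus\mathfrak u^-$ with $\mathfrak n\subset\mathfrak u$ and $\mathfrak n^-\subset\mathfrak u^-$. By Chevalley's theorems, there is a graded subspace $E\subset S(\mathfrak t)$ such that
$$S(\mathfrak u)\otimes S(\mathfrak g)^G\otimes E\otimes S(\mathfrak u^-)\longrightarrow S(\mathfrak g)$$
is an isomorphism modulo $\mathfrak u+\mathfrak u^-$. Both sides are graded free over $S(\mathfrak u+\mathfrak u^-)$, so the map is an isomorphism. By PBW, $A\cong U(\mathfrak u)\otimes E\otimes U(\mathfrak u^-)$, and likewise in the opposite order.

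**(A2)** *There is a nonzero polynomial $p$ with $p(h)\in\mathfrak nA\mathfrak n^-$.*

The Harish-Chandra homomorphism $\phi:Z(\mathfrak g)\to Z(\mathfrak l)$ is finite and satisfies $z-\phi(z)\in\mathfrak nU(\mathfrak g)\mathfrak n^-$. Choose a monic equation $\sum\phi(z_j)h^j=0$ and put $p(t)=\sum\chi(z_j)t^j$.

### 2.3. Weights

A *weight* is a generalized eigenvalue of $h$. Let $\Sigma$ be the finite set of roots of $p$. Let $\mathcal W\subset\mathcal C$ consist of the complexes on whose cohomology $h$ acts locally finitely.

**Lemma 2.**

* (a) *$\mathcal W$ contains $\mathcal C^N$ and $\mathcal C^{N^-}$.*
* (b) *An $\mathfrak n$-null object of $\mathcal C^{N^-}$ is zero.*
* (c) *If every $h-c$, for $c\in k$, is invertible on the terms of a complex $B$, then $\operatorname{Hom}_A(Y,B)=0$ for all $Y\in\mathcal W$.*

*Proof.* (a) The generator $A/A\mathfrak n^-$ of $\mathcal C^{N^-}$ is spanned by the images of the $A_d$ with $d\geq0$. By (A2), $p(h-d)$ kills the image of $A_d$. So every object of $\mathcal C^{N^-}$ lies in $\mathcal W$, and its cohomology has weights in $\Sigma+\mathbb Z_{\ge0}$. The case of $N$ is symmetric.

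(b) Let $0\neq Y\in\mathcal C^{N^-}$. By the bound just proved, $\mathrm H^*(Y)$ has a weight $\mu$ such that none of $\mu-1,\mu-2,\dots$ is a weight. The complex $C_*(\mathfrak n,Y)$ has a finite $h$-stable filtration with quotients $\bigwedge^j\mathfrak n\otimes Y[j]$. The weight $\mu$ occurs in their cohomology only for $j=0$. Hence it survives, and $Y$ is not null.

(c) For $a\in A_d$ and a polynomial $f$, we have $f(h)a=af(h+d)$. So there is an Ore localization $A'=k(h)\otimes_{k[h]}A$. Now $B$ is a complex of $A'$-modules, while $A'\otimes_AY=k(h)\otimes_{k[h]}Y=0$. ∎

## 3. Completion, and the proof of (1)

Put $I_i=\bigoplus_{d\ge i}U_d$. These ideals define the $\mathfrak n$-adic topology on $U$. For a complex $P$ of $U$-modules, let $\widehat P=\varprojlim P/I_iP$, taken termwise. By PBW, $A_dI_i\subset I_{i+d}A$, so $\widehat P$ is a complex of $A$-modules whenever $P$ is.

The Koszul resolution of $k$ splits according to weight:
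$$C_*(\mathfrak n,U)=\bigoplus_{i\ge0}\mathrm{Kos}_i,\qquad \mathrm{Kos}_0=k,\qquad \mathrm{Kos}_i\text{ is exact for }i>0. \tag{3.1}$$

**Proposition 3.** *Represent $M\in\mathcal C$ by a complex $P$ of free $A$-modules. Then*
$$\Lambda M=\widehat P=\prod_\mu\widehat P_\mu,\qquad JM=\bigoplus_\mu\widehat P_\mu,$$
*where the $\widehat P_\mu$ are the generalized eigenspaces of $h$. The maps $M\to\Lambda M\leftarrow JM$ are $\mathfrak n$-equivalences, and*
$$\operatorname{Hom}(Y,JM)=\operatorname{Hom}(Y,\Lambda M)=\operatorname{Hom}(\Gamma Y,M)\qquad\text{for }Y\in\mathcal W. \tag{3.2}$$

*Proof.* **Step 1: $P\to\widehat P$ is an $\mathfrak n$-equivalence.** The Koszul complex has finite length, so we may check this one term at a time. By (A1), a term has the form $U\otimes E$ for a vector space $E$. The map on Koszul complexes is then $\bigoplus_i(\mathrm{Kos}_i\otimes E)\to\prod_i(\mathrm{Kos}_i\otimes E)$. It is a quasi-isomorphism by (3.1).

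**Step 2: $\operatorname{Hom}_A(C,\widehat P)=0$ for every $\mathfrak n$-null $C$.** If $\mathfrak n$ acts trivially on a complex $E$, then
$$\operatorname{Hom}_U(C,E)=\operatorname{Hom}_k(k\otimes_UC,E)=0.$$
Each $P/I_iP$ is a finite extension of such complexes, and $\widehat P$ is the homotopy limit of this surjective tower. So $\operatorname{Hom}_U(C,\widehat P)=0$ for every null $C\in D(U)$.

The functor $A\otimes_U-$ preserves null complexes, since $k\otimes_UA=A/\mathfrak nA$ is a locally nilpotent right $\mathfrak n$-module. Hence a null $C\in D(A)$ has a bar resolution
$$\cdots\to A\otimes_UA\otimes_UC\to A\otimes_UC$$
whose terms are induced from null complexes of $U$-modules. This proves Step 2.

The two steps give $\operatorname{Hom}(Y,\widehat P)=\operatorname{Hom}(\Gamma Y,\widehat P)=\operatorname{Hom}(\Gamma Y,M)$ for all $Y\in\mathcal C$. Thus $\widehat P=\Lambda M$.

**Step 3: eigenspaces.** By (A2), $p(h-i)$ kills $I_iP/I_{i+1}P$. So each $P/I_iP$ is a finite sum of generalized eigenspaces, and for fixed $\mu$ the $\mu$-summand stabilizes as $i$ grows. Therefore $\widehat P=\prod\widehat P_\mu$, where $\mu$ runs over $\Sigma+\mathbb Z_{\ge0}$.

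The sum $\bigoplus\widehat P_\mu$ is an $A$-subcomplex. It is $\mathfrak n^-$-torsion, because $\mathfrak n^-$ lowers weights. On the quotient $\prod\widehat P_\mu/\bigoplus\widehat P_\mu$, every $h-c$ is invertible. By Lemma 2, this quotient is right orthogonal to $\mathcal W$, and hence is both $\mathfrak n$-null and $\mathfrak n^-$-null. It follows that $\Gamma^-\widehat P=\bigoplus\widehat P_\mu$, and the remaining assertions follow too. ∎

In particular, $J$ is right t-exact.

**Proposition 4.** *For $Y\in\mathcal W$ there is a natural $\mathfrak n$-equivalence $Y\to JY$. Every $\mathfrak n$-null object of $\mathcal W$ is left orthogonal to $\mathcal C^{N^-}$. Consequently $JY=\mathrm{Av}^{N^-}_!Y$ for $Y\in\mathcal W$.*

*Proof.* By (3.2), the map $Y\to\Lambda Y$ lifts uniquely to $Y\to JY$. The lift is an $\mathfrak n$-equivalence by Proposition 3. If $Y\in\mathcal C^{N^-}$, it is an isomorphism by Lemma 2(b). For such $Y$ and any $\mathfrak n$-null $C\in\mathcal W$, we get
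$$\operatorname{Hom}(C,Y)=\operatorname{Hom}(C,JY)=\operatorname{Hom}(\Gamma C,Y)=0.\qquad∎$$

**Proof of (1).** Proposition 3 gives $\Gamma J\simeq\Gamma$. Since $\Lambda$ kills null objects, $J\Gamma\simeq J$. Also $J\simeq\mathrm{Id}$ on $\mathcal C^{N^-}$. Thus $J|_{\mathcal C^N}$ is inverse to $\Upsilon$. By Proposition 4 this inverse is $\mathrm{Av}^{N^-}_!$, so $J\simeq J\Gamma\simeq\mathrm{Av}^{N^-}_!\Gamma$. ∎

## 4. The diagonal bimodule, and the proof of (2)

The algebra $A\otimes A^{\mathrm{op}}$ is the quotient of $U(\mathfrak g\oplus\mathfrak g)$ by a central character, where $(x,y)$ acts on a bimodule by $b\mapsto xb-by$. So §3 applies to
$$\mathcal B=D(A\otimes A^{\mathrm{op}}),$$
with the group $G\times G$ and the cocharacter $(\gamma,\gamma)^{-1}$. The grading element now acts by $-\operatorname{ad}h$, which is locally finite on $A$.

Let $\mathbb T$ be the value on $A$ of the corresponding Jacquet functor. Proposition 4 gives a triangle
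$$A\longrightarrow\mathbb T\longrightarrow Q$$
with the following properties:

* (i) $\mathbb T$ lies in $\mathcal B^{N\times N}$;
* (ii) $Q$ is $(\mathfrak n^-\oplus\mathfrak n^-)$-null;
* (iii) $Q$ is left orthogonal to $\mathcal B^{N\times N}$.

By right t-exactness, $\mathbb T$ and $Q$ lie in degrees $\le0$. Define
$$TM=\mathbb T\otimes_AM.$$
The triangle gives a natural map $\eta_M:M\to TM$ with cone $Q\otimes_AM$.

**Proposition 5.** *The functor $T$ takes values in $\mathcal C^N$, and $\Gamma^-T\simeq J$ canonically on all of $\mathcal C$.*

*Proof.* The category $\mathcal B^{N\times N}$ is generated by $(A\otimes_Uk)\otimes(k\otimes_UA)$. Tensoring this generator with $M$ gives $(A\otimes_Uk)\otimes C_*(\mathfrak n,M)$. So by (i), $T$ takes values in $\mathcal C^N$ and inverts $\mathfrak n$-equivalences. Applying $T$ to $M\leftarrow\Gamma M\simeq\Gamma JM\to JM$ gives $TM\simeq TJM$.

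Property (ii) says that $k\otimes_{U^-}Q\otimes_{U^-}k=0$. Thus $Q\otimes_AY$ is $\mathfrak n^-$-null for the generator $Y=A\otimes_{U^-}k$, and hence for every $Y\in\mathcal C^{N^-}$. For these $Y$, the map $\eta$ induces $Y\simeq\Gamma^-TY$. Taking $Y=JM$ gives
$$\Gamma^-TM\simeq\Gamma^-TJM\simeq JM.\qquad∎$$

Since $TM\in\mathcal C^N$, the map $\eta_M$ induces $\mathrm{Av}^N_!M\to TM$ whenever the source is defined (and always as a map of pro-objects). Applying $\Gamma^-$ gives the natural transformation in (2). It remains to show that $\eta_M$ exhibits $TM$ as $\mathrm{Av}^N_!M$ for $M\in\mathcal F$. Equivalently, we must show that
$$\operatorname{Hom}_A(Q\otimes_AM,V)=0\qquad\text{for all }V\in\mathcal C^N. \tag{4.1}$$

Let $\Gamma_\Delta$ be the torsion functor for the diagonal copy of $\mathfrak n$, which acts on bimodules by commutators. Finite generation enters through the following lemma.

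**Lemma 6.** *If the $A$-module $M$ is finitely generated over $U$ and $V\in\mathcal C^N$, then $\Gamma_\Delta\operatorname{Hom}_k(M,V)$ lies in $\mathcal B^{N\times N}$.*

*Proof.* The assertion depends only on the restrictions of $M$ and $V$ to $U$. The ring $U$ is Noetherian of finite global dimension, so $M$ is a perfect $U$-module. It therefore suffices to treat $M=U$, working with $U$-bimodules.

Let $U^\vee=\bigoplus_iU_i^*$. The subcomplex
$$U^\vee\otimes V\subset\operatorname{Hom}_k(U,V)$$
is $(\mathfrak n\oplus\mathfrak n)$-torsion. By Lemma 1, it is enough to show that this inclusion is an equivalence for the diagonal $\mathfrak n$, that is, that
$$C^*(\mathfrak n,U^\vee\otimes V)\longrightarrow C^*(\mathfrak n,\operatorname{Hom}_k(U,V))=\operatorname{Hom}_U(U,V)=V$$
is an isomorphism.

Both sides commute with colimits in $V$. By Lemma 1 for $R=U$, we may take $V=k$. The map is then $\bigoplus_i\mathrm{Kos}_i^*\to\prod_i\mathrm{Kos}_i^*$, which is a quasi-isomorphism by (3.1). ∎

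**Proof of (4.1).** First let $M$ be a module finitely generated over $U$. Both $A$ and $\mathbb T$ are torsion for the diagonal $\mathfrak n$, so $Q$ is too. By Lemma 6 and (iii),
$$\operatorname{Hom}_A(Q\otimes_AM,V)=\operatorname{Hom}_{\mathcal B}\big(Q,\operatorname{Hom}_k(M,V)\big)=\operatorname{Hom}_{\mathcal B}\big(Q,\Gamma_\Delta\operatorname{Hom}_k(M,V)\big)=0.$$

The objects $M$ satisfying (4.1) are closed under shifts, extensions and colimits. Since $M=\operatorname{colim}_n\tau^{\le n}M$, they include every bounded-below object of $\mathcal F$.

Now let $M\in\mathcal F$ be arbitrary, and suppose that $V$ lies in degrees $\ge-r$. By the bounded-below case,
$$\operatorname{Hom}_A(Q\otimes_AM,V)=\operatorname{Hom}_A(Q\otimes_A\tau^{\le-n}M,V)$$
for every $n$. The right side lies in degrees $\ge n-r$, because $Q$ lies in degrees $\le0$. So the left side vanishes. Finally, any $V\in\mathcal C^N$ is the limit of its truncations $\tau^{\ge-r}V$, which also lie in $\mathcal C^N$. This proves (4.1), and hence (2). ∎

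## 5. Proof of (3)

The functor $J$ is right t-exact, and $J\simeq\Upsilon^{-1}\Gamma$ preserves colimits. So it suffices to show that $JM$ lies in degree zero when $M$ is a module finitely generated over $U$.

By (A1), a free $A$-resolution $P$ of $M$ is homotopy equivalent over $U$ to a resolution by finitely generated free $U$-modules. Completion preserves homotopy equivalences.

Completion is also exact on finitely generated $U$-modules, by the usual Artin–Rees argument. Indeed, the Rees ring $\bigoplus_{i\in\mathbb Z}I_it^i$ is isomorphic to $U[s]$ and so is Noetherian. For finitely generated modules $M_1\subset M_2$, the Rees submodule $\bigoplus_i(M_1\cap I_iM_2)t^i$ is therefore finitely generated. Hence $M_1\cap I_iM_2\subset I_{i-c}M_1$ for some fixed $c$, which gives exactness.

Thus $\widehat P$ has cohomology only in degree zero. The same holds for its direct summands $\widehat P_\mu$, and so for their sum $JM$. ∎

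## 6. The remaining cases

### 6.1. Equivariance under $H$

Keep $\mathcal C=D(A)$, and let $H\subset L$. The action of $H$ makes $\mathcal C$ a module over the convolution category $\text{D-mod}(H)$. Functors and transformations that are linear for this action pass to $\mathcal C^H$. There they commute with the forgetful functor, which is conservative and t-exact.

Since $H$ normalizes $N$ and $N^-$, the functors $\Gamma$, $\Gamma^-$ and $\Upsilon$ are linear. So $\Upsilon$ remains an equivalence on $H$-equivariant objects. By definition, the equivariant $J$ is right adjoint to $\Upsilon$ followed by the inclusion $\mathcal C^{HN}\subset\mathcal C^H$. Hence it equals $\Upsilon^{-1}\Gamma$. The inverse $\Upsilon^{-1}$ is also left adjoint to $\Upsilon$, so it is $\mathrm{Av}^{N^-}_!$. This gives (1) and (3).

For (2), we check that $\eta:\mathrm{Id}\to T$ is linear. Linear colimit-preserving endofunctors of $\mathcal C$ are the objects of $\mathcal B^H$, for the diagonal action of $H$, and the identity functor corresponds to $A$.

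Let $\mathcal W_{\mathcal B}\subset\mathcal B$ be the analogue of $\mathcal W$. It is stable under convolution. Indeed, $\text{D-mod}(H)$ is generated by $\mathcal D_H$, which acts, up to a shift, by $B\mapsto\mathcal O(H)\otimes B$. Here the algebra acts through its coaction, so the $H$-invariant element $(h,h)$ acts only on $B$.

The subcategory $\mathcal B^{N\times N}$ and the subcategory of $(\mathfrak n^-\oplus\mathfrak n^-)$-null objects are also stable, because $H$ normalizes both unipotent groups. So convolution preserves the triangles of Proposition 4. Thus the left adjoint of $\mathcal B^{N\times N}\subset\mathcal W_{\mathcal B}$ is linear, and the adjunction passes to $H$-equivariant objects. Its unit at $A$ is a canonical lift of $A\to\mathbb T$ to $\mathcal B^H$.

It follows that $\eta$ and the isomorphism of Proposition 5 pass to $\mathcal C^H$. So does (4.1). Indeed, every $V\in\mathcal C^{HN}$ is the limit of its cobar resolution, whose terms are $\mathrm{Av}^H_*V'$ with $V'\in\mathcal C^N$. For these terms, the vanishing is the non-equivariant (4.1), by adjunction. This proves (2).

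### 6.2. Twisted D-modules

We use the Beilinson–Bernstein theorem [BB1]: for regular dominant $\lambda$, taking global sections is a t-exact, $G$-equivariant equivalence $\text{D-mod}_\lambda(X)\simeq D(U(\mathfrak g)_\chi)$, where $\chi$ corresponds to $\lambda$.

Tensoring with a suitable equivariant line bundle makes any $\lambda$ regular dominant. The functors in the theorem depend only on the $G$-action, so these equivalences preserve them. They also preserve $\eta$, which is the unit of $\mathrm{Av}_!^{N\times N}$ evaluated on the identity endofunctor. It remains to compare the finiteness conditions.

A D-module is ULA over a smooth base if it is locally finitely generated over the relative differential operators [CGY, §3.2.1]. The relative tangent algebroid of $X\to N\backslash X$ is $\mathcal O_X\otimes\mathfrak n$. So here the condition is local finite generation over $\mathcal O_X\rtimes U$, which is preserved by tensoring with an equivariant line bundle. The ULA condition for $H\backslash X\to HN\backslash X$ used in [CGY, §4] is the same condition, by smooth base change along $N\backslash X\to HN\backslash X$.

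Let $\mathcal M$ be such a D-module. Choose an $\mathcal O_X$-coherent subsheaf generating it over $\mathcal O_X\rtimes U$, and filter $\mathcal M$ using the PBW filtration of $U$. Then $\operatorname{gr}\mathcal M$ is coherent on $X\times\mathfrak n^*$. Since $X$ is proper, $\mathrm H^0(X,\operatorname{gr}\mathcal M)$ is finitely generated over $S(\mathfrak n)$. So is its submodule $\operatorname{gr}\mathrm H^0(X,\mathcal M)$. Hence $\mathrm H^0(X,\mathcal M)$ is finitely generated over $U$.

The equivalence therefore carries $\mathcal F$ into $\mathcal F$. This completes the proof of the theorem. ∎

### 6.3. Proof of the corollary

By the equivalence in §6.2, it suffices to treat $\mathfrak g\text{-mod}^K_\chi$. Each cohomology module of an object of this category is a union of finitely generated $(\mathfrak g,K)$-modules with central character $\chi$. By the classical lemma of Casselman and Osborne ([CO]; see also [W, §3.7]), a finitely generated $(\mathfrak g,K)$-module with a central character is finitely generated over $U(\mathfrak n)$. So the object lies in $\mathcal F$, and the theorem applies. ∎
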